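\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\def\E{\mathbf{E}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\al{\alpha}
\def\ga{\gamma}
\def\ka{\varkappa}
\newcommand{\Ga}{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the law of large numbers for observed and controlled quantum particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolokoltsov proved that a large system of continuously observed and controlled quantum particles
with mean-field interaction decouples into independent solutions of a stochastic Schr\"odinger
equation of McKean--Vlasov type. We give a short self-contained proof of this theorem.
Instead of density matrices, we follow the partial scalar product of the $N$-particle wave function
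with a one-particle wave function. Its squared norm is the fidelity to be estimated, so the noise
of the chosen particle contributes with a favourable sign and can be discarded. This removes the
trace inequality on which the original proof rests. The same argument covers all bounded
interactions, lowers the constants, and improves the error from $1/\sqrt N$ to $1/N$.
\end{abstract}

\section{Introduction}

The derivation of the Hartree equation from the dynamics of many interacting particles is a classical
subject, see \cite{Spohn}. A particularly direct method, due to Pickl \cite{Pickl,KnowlesPickl},
applies Gronwall's lemma to the probability $\al$ of finding a given particle outside the state
prescribed by the limiting equation. Kolokoltsov carried this method over to particles under
continuous observation, first for anti-Hermitian coupling operators $L$ in \cite{KolMFG},
and then for all bounded $L$ in \cite{KolLLN}. The latter result, Theorem 3.1 of \cite{KolLLN},
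is the subject of this paper.

Its original proof writes $\al=1-\tr(\ga\Ga)$, where $\ga$ and $\Ga$ are the one-particle and
$N$-particle density matrices, and differentiates this expression using the two stochastic master
equations. The estimate of the Hamiltonian terms is taken from \cite{KolMFG}. The measurement
terms form a cubic expression in $\ga$ and $\Ga$, which is bounded by a special trace inequality.
That inequality is obtained by reducing to finite dimension and finding cancellations among
matrix elements.

Later work has widened the scope of the theorem. Finite-dimensional systems are studied by Chalal,
Amini and Guo \cite{CAG}. Interactions given by potentials are treated by de Bouard, Guo and
H\'erouard \cite{BGH}, who follow the scheme of \cite{KolMFG} and add Sobolev estimates, and in
Kolokoltsov's survey \cite{KolSurvey}, whose exposition is based on the original papers.
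Guo \cite{Guo} treats mixed states in finite dimension, both by reduction to Kolokoltsov's
estimate and by a relative entropy method. Fluctuations around the limit are studied by Kar \cite{Kar}.

Our proof works with the wave functions $\psi$ and $\Psi$ themselves, through their overlap
in the $j$th variable,
\[
\xi=\int_X \overline{\psi(x_j)}\,\Psi(x_1,\dots,x_N)\,dx_j, \qquad \|\xi\|^2=1-\al .
\]
We need only a lower bound for $\E\|\xi\|^2$. Hence the It\^o correction produced by the noise
of the $j$th particle, being a square, need not be computed. In the drift of $\xi$, the measurement
of this particle leaves just a scalar of order $\al$ and a self-adjoint operator of order $\sqrt\al$,
which is handled together with the control. The measurements of the other particles do not change
$\E\|\xi\|^2$, for the same reason that they do not change the norm of $\Psi$. No master equation
and no counterpart of the trace inequality is needed.

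The favourable sign is related to a theorem of Amini, Mirrahimi and Rouchon \cite{AMR}, by which
the fidelity of two filters fed with the same output is a submartingale. Our filters share the
innovation rather than the output, and we do not use that theorem. The interaction is estimated
by a condensed form of Pickl's decomposition \cite{Pickl,KnowlesPickl}, combined with the variance
bound familiar from classical propagation of chaos \cite{Sznitman}. A stochastic version of Pickl's
estimate goes back to \cite{KolMFG}.

Section \ref{secfilt} introduces the equations, and Section \ref{secmain} states and proves the
theorem. Two elementary estimates, which involve no dynamics, are proved in the Appendix.

\section{Quantum filtering of many particles}
\label{secfilt}

Let $X$ be a Borel space with a Borel measure $dx$. Scalar products are linear in the second argument.
For a bounded operator $O$ we write
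\[
\re O=\frac{O+O^*}{2},\qquad \im O=\frac{O-O^*}{2i},\qquad
\langle O\rangle_v=\frac{(v,Ov)}{(v,v)}.
\]
Subscripts on an operator show the variables on which it acts in $L^2(X^N)$.

Let $L$ be a bounded coupling operator in $L^2(X)$. The measurement enters the drift of
Belavkin's normalized filtering equation \cite{Bel92} through the operators
\[
K(a)=ia\im L-\tfrac12(L-a)^*(L-a)=aL-\tfrac12L^*L-\tfrac12a^2,\qquad a\in\mathbf{R}.
\]
Since $(L-b)^*(L-a)=L^*L-aL^*-bL+ab$ for real $a,b$, we have
\begin{equation}
\label{eqkey}
K(b)^*+K(a)+(L-b)^*(L-a)=2i(a-b)\im L-\tfrac12(a-b)^2 .
\end{equation}
This is the only fact about the structure of the measurement that the proof will need.

Let $H,\hat H$ be self-adjoint operators in $L^2(X)$, with $\hat H$ bounded. Let $A$ be a bounded
self-adjoint operator in $L^2(X^2)$ that commutes with the exchange of the two variables.
For a density matrix $\ga$, define the mean field $A^\ga$ by
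\[
(f,A^\ga g)=\tr\bigl[A\,(|g\rangle\langle f|\otimes\ga)\bigr],\qquad f,g\in L^2(X).
\]
It is self-adjoint and linear in $\ga$, and $\|A^\ga\|\le\|A\|$. (In the kernel notation of
\cite{KolLLN} it is written $A^{\bar\ga}$.) The feedback $u(t,\ga)$ is a continuous function
with values in $[-U,U]$ such that
\begin{equation}
\label{eqlip}
|u(t,\ga)-u(t,\tilde\ga)|\le\ka\,\tr|\ga-\tilde\ga| .
\end{equation}

Let $(B^1,\dots,B^N)$ be a standard Wiener process on a filtered probability space.
Initial conditions are unit vectors measurable at time $0$. The $N$-particle equation is
\begin{equation}
\label{eqN}
\begin{split}
d\Psi_t={}&-i\Bigl[\sum_k(H_k+u_k\hat H_k)+\frac1N\sum_{k<l}A_{kl}\Bigr]\Psi_t\,dt\\
&+\sum_k\bigl[K_k(a_k)\Psi_t\,dt+(L_k-a_k)\Psi_t\,dB^k_t\bigr].
\end{split}
\end{equation}
Here $a_k=\langle\re L_k\rangle_{\Psi_t}$ and $u_k=u(t,\Ga_t^{(k)})$, where $\Ga^{(k)}_t$ is the
partial trace of $|\Psi_t\rangle\langle\Psi_t|$ over all variables but the $k$th.
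The limiting equations, for $j=1,\dots,N$, are
\begin{equation}
\label{eqlim}
d\psi_{j,t}=-i\bigl[H+v_j\hat H+A^{\eta_t}\bigr]\psi_{j,t}\,dt
+K(b_j)\psi_{j,t}\,dt+(L-b_j)\psi_{j,t}\,dB^j_t .
\end{equation}
Here $b_j=\langle\re L\rangle_{\psi_{j,t}}$, $v_j=u(t,\ga_{j,t})$,
$\ga_{j,t}=|\psi_{j,t}\rangle\langle\psi_{j,t}|$, and $\eta_t=\E\ga_{j,t}$ is their common mean.

\begin{remark}
In the arXiv version of \cite{KolLLN} the term $\frac12(L-b_j)^*(L-b_j)$ of the limiting equation
is misprinted with a plus sign. Equation \eqref{eqlim} is the one that agrees with the general
filtering equation and with the limiting equation for density matrices given there.
\end{remark}

Solutions are understood in the mild sense. Equivalently, the processes $e^{itH}\psi_{j,t}$ and
$e^{it\sum_kH_k}\Psi_t$ of the interaction picture satisfy the It\^o equations obtained by deleting
$H$ and conjugating the remaining operators by these unitary groups. All operators are then bounded,
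so It\^o's formula in Hilbert space applies. By \eqref{eqkey} with $a=b$, and by the choice of
$a_k$ and $b_j$, it shows that $\|\Psi_t\|=\|\psi_{j,t}\|=1$ for all $t$.

If the $\psi_{j,0}$ are i.i.d., then so are the processes $\psi_{j,t}$. Indeed, once the deterministic
curve $\eta_t$ is fixed, the coefficients of \eqref{eqlim} other than $H$ are bounded and Lipschitz
on the unit sphere, and they extend by positive homogeneity to globally Lipschitz maps. An equation
with such coefficients has a unique mild solution, the limit of Picard iterations
\cite[Chapter 7]{DPZ}. So $\psi_{j,t}$ is a function of $(\psi_{j,0},B^j)$, the same for all $j$.

\section{The law of large numbers: diffusive measurement}
\label{secmain}

Let $p_j$ denote the projector $\ga_{j,t}$ acting on the variable $x_j$, and let $q_j=1-p_j$.
The deviation of the $j$th particle from its limit is measured by
\[
\al_j(t)=1-\tr(\ga_{j,t}\Ga^{(j)}_t)=\|q_j\Psi_t\|^2 .
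\]
We set $m(t)=\max_j\E\al_j(t)$, so that no symmetry of $\Psi_0$ has to be assumed.

\begin{theorem}
\label{thmain}
Let $H,\hat H,L,A,u$ be as in Section \ref{secfilt}. Let $\psi_{j,t}$ solve \eqref{eqlim} with
i.i.d.\ unit initial conditions, and let $\Psi_t$ solve \eqref{eqN} with any unit initial condition,
possibly depending on the $\psi_{j,0}$. Then, for all $t\ge0$,
\begin{equation}
\label{eqmain}
m(t)\le e^{Ct}m(0)+\frac{e^{Ct}-1}{N},\qquad C=7\|A\|+4\ka\|\hat H\|+12\|L\|^2 .
\end{equation}
\end{theorem}

Theorem 3.1 of \cite{KolLLN} assumes in addition that $A$ is Hilbert--Schmidt and that the numbers
$\E\al_j(0)$ coincide. It asserts that
\[
\E\al_j(t)\le e^{C't}\,\E\al_j(0)+\frac{e^{C't}-1}{\sqrt N},\qquad
C'=7\|A\|_{HS}+6\ka\|\hat H\|+28\|L\|^2 .
\]
This follows from \eqref{eqmain}, because $C\le C'$. Moreover, Lemma \ref{lemtrace} below gives
$\E\tr|\Ga^{(j)}_t-\ga_{j,t}|\le2\sqrt{m(t)}$, which tends to zero as $N\to\infty$ whenever
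$m(0)$ does.

\begin{proof}
Fix $j$, omit $t$, and write $\psi,a,b$ for $\psi_{j,t},a_j,b_j$. Put
\begin{equation}
\label{eqF}
F_j=\frac1N\sum_{k\ne j}A_{jk}-A^{\eta}_j .
\end{equation}
We first show that $d\al_j=D_j\,dt+d(\text{martingale})$, where
\begin{equation}
\label{eqdrift}
D_j\le\bigl(4\ka\|\hat H\|+12\|L\|^2\bigr)\al_j+2\sqrt{\al_j}\,\|F_jp_j\Psi\| .
\end{equation}
Passing to the interaction picture changes neither the scalars $a_k,b_j,u_k,v_j,\al_j$ nor the
norms in \eqref{eqdrift}, and each operator still acts on the same variables. So for this purpose
we may take $H=0$, allowing the other operators to depend on time.

Let $(\phi,\Phi)_j=\int\overline{\phi(x_j)}\,\Phi\,dx_j\in L^2(X^{N-1})$ be the scalar product
in the variable $x_j$, and let $\xi=(\psi,\Psi)_j$. Then
\[
p_j\Psi=\psi\otimes\xi,\qquad \|\xi\|^2=1-\al_j .
\]
By It\^o's product rule,
\[
d\xi=(d\psi,\Psi)_j+(\psi,d\Psi)_j+(d\psi,d\Psi)_j .
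\]
Move the operators acting on $\psi$ to the second argument by taking adjoints, and take the operators
not acting on $x_j$ out of the scalar product. The measurement of the $j$th particle contributes to
the drifts of the three terms the operators $K_j(b)^*$, $K_j(a)$ and $(L_j-b)^*(L_j-a)$ respectively.
Their sum is given by \eqref{eqkey}. Therefore
\begin{equation}
\label{eqxi}
\begin{split}
d\xi={}&-i(\psi,V\Psi)_j\,dt-\tfrac12(a-b)^2\xi\,dt+\zeta\,dB^j\\
&-iG\xi\,dt+\sum_{k\ne j}\bigl[K_k(a_k)\xi\,dt+(L_k-a_k)\xi\,dB^k\bigr].
\end{split}
\end{equation}
Here $G$ is the part of the Hamiltonian in \eqref{eqN} that does not act on $x_j$,
the vector $\zeta$ equals $(\psi,(L_j+L_j^*-a-b)\Psi)_j$, and
\[
V=F_j+(u_j-v_j)\hat H_j-2(a-b)\im L_j .
\]
Both $G$ and $V$ are self-adjoint.

Now apply It\^o's formula to $\|\xi\|^2$. All integrands are bounded, so the stochastic integrals
are martingales. The second line of \eqref{eqxi} contributes nothing to the drift, because $G=G^*$
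and \eqref{eqkey} vanishes for equal arguments. Since $(\xi,(\psi,V\Psi)_j)=(p_j\Psi,V\Psi)$,
the first line gives
\[
D_j=-2\im(p_j\Psi,V\Psi)+(a-b)^2\|\xi\|^2-\|\zeta\|^2 .
\]
Discard the last term. As $(p_j\Psi,Vp_j\Psi)$ is real, we may replace $V\Psi$ by $Vq_j\Psi$
in the first one. Thus
\[
D_j\le2\sqrt{\al_j}\,\|Vp_j\Psi\|+(a-b)^2 .
\]
By Lemma \ref{lemtrace} and \eqref{eqlip},
\[
|a-b|\le2\|L\|\sqrt{\al_j},\qquad |u_j-v_j|\le2\ka\sqrt{\al_j}.
\]
Hence $\|Vp_j\Psi\|\le\|F_jp_j\Psi\|+(2\ka\|\hat H\|+4\|L\|^2)\sqrt{\al_j}$, and \eqref{eqdrift} follows.

It remains to take expectations. By the Cauchy--Schwarz inequality and Lemma \ref{lemfluct},
\[
2\,\E\bigl(\sqrt{\al_j}\,\|F_jp_j\Psi\|\bigr)\le\|A\|\bigl(6m+4\sqrt{m/N}\bigr)\le\|A\|(7m+4/N).
\]
So $\E D_j\le C(m+1/N)$. Integrating in time and maximizing over $j$, we get
\[
m(t)\le m(0)+C\int_0^t\Bigl(m(s)+\frac1N\Bigr)ds,
\]
and Gronwall's lemma, applied to $m+1/N$, gives \eqref{eqmain}.
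\end{proof}

\begin{remark}
For a vector-valued $L=(L^1,\dots,L^r)$ one applies \eqref{eqkey} to each component.
The result is \eqref{eqmain} with $\sum_l\|L^l\|^2$ in place of $\|L\|^2$.
\end{remark}

\begin{remark}
The order $1/N$ cannot be improved. Let $X$ consist of two points, let $H=\hat H=L=0$, and let
$A=\sigma\otimes\sigma$ with $\sigma=\operatorname{diag}(1,-1)$. Start from the product of the
vectors $(1,1)/\sqrt2$. Then $\psi_{j,t}$ is constant, and
$\al_j(t)=\frac12\bigl(1-\cos^{N-1}(2t/N)\bigr)\sim t^2/N$ as $N\to\infty$.
\end{remark}

\section{Appendix: two elementary estimates}

Here $\Psi\in L^2(X^N)$ and $\psi_1,\dots,\psi_N\in L^2(X)$ are unit vectors, and
$\ga_j,\Ga^{(j)},p_j,q_j,\al_j$ are built from them as above. The first estimate is a case of the
Fuchs--van de Graaf inequality \cite{FvdG}. We include its proof.

\begin{lemma}
\label{lemtrace}
$\tr|\Ga^{(j)}-\ga_j|\le2\sqrt{\al_j}$.
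\end{lemma}

\begin{proof}
Write $p_j\Psi=c\,\Phi$, where $c=\sqrt{1-\al_j}$ and $\Phi$ is a unit vector in the range of $p_j$.
Then $(\Phi,\Psi)=c$. For every self-adjoint $O$ with $\|O\|\le1$,
\[
\tr\bigl[O(\Ga^{(j)}-\ga_j)\bigr]=\re\bigl(\Psi-\Phi,\,O_j(\Psi+\Phi)\bigr)
\le\sqrt{2-2c}\,\sqrt{2+2c}=2\sqrt{\al_j}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lemfluct}
Let $\psi_1,\dots,\psi_N$ be independent, with $\E\ga_k=\eta$ for all $k$. Let $\Psi$ be random,
with arbitrary dependence on them, and let $m=\max_k\E\al_k$. Then the operator \eqref{eqF} satisfies
\[
\bigl(\E\|F_jp_j\Psi\|^2\bigr)^{1/2}\le\|A\|\Bigl(3\sqrt m+\frac2{\sqrt N}\Bigr).
\]
\end{lemma}

\begin{proof}
The indices $k,l$ run over the values different from $j$. Write $\chi=p_j\Psi=\psi_j\otimes\xi$
and $s=N^{-1}\sum_k\sqrt{\al_k}$. Note that $\|\xi\|\le1$ and $\|q_k\chi\|\le\sqrt{\al_k}$.
Since $p_kA_{jk}p_k=A_j^{\ga_k}p_k$, we have
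\[
A_{jk}=A_j^{\ga_k}+(A_{jk}-A_j^{\ga_k})q_k+T_k,\qquad T_k=q_kA_{jk}p_k .
\]
Consequently
\begin{equation}
\label{eqsplit}
\|F_j\chi\|\le\|Z\|+2\|A\|s+\frac1N\Bigl\|\sum_kT_k\chi\Bigr\|,\qquad
Z=\frac1N\sum_kA^{\ga_k}\psi_j-A^\eta\psi_j .
\end{equation}

For $k\ne l$ the projector $q_l$ commutes with $q_k$ and $T_k$. Therefore
\[
|(T_k\chi,T_l\chi)|=|(T_kq_l\chi,\,T_lq_k\chi)|\le\|A\|^2\sqrt{\al_k\al_l}.
\]
The terms with $k=l$ are at most $\|A\|^2$. So $\|\sum_kT_k\chi\|^2\le\|A\|^2(N^2s^2+N)$, and the
last term of the bound in \eqref{eqsplit} is at most $\|A\|(s+N^{-1/2})$.

Given $\psi_j$, the $N-1$ vectors $A^{\ga_k}\psi_j$ are independent, bounded in norm by $\|A\|$,
and have mean $z=A^\eta\psi_j$. Hence $NZ=\sum_k(A^{\ga_k}\psi_j-z)-z$ is a sum of $N$ terms that are
orthogonal in mean square, each with mean square at most $\|A\|^2$. Thus $\E\|Z\|^2\le\|A\|^2/N$.

Finally $(\E s^2)^{1/2}\le\sqrt m$, and Minkowski's inequality applied to \eqref{eqsplit}
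completes the proof.
\end{proof}

\end{document}
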